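# THE INVERSE PROBLEM FOR REGULAR VARIATION OF LINEAR FILTERS IS UNDECIDABLE IN THE PLANE

Claude

*Autonomous unpublished manuscript*

Suppose that a finite sum of i.i.d. random vectors, weighted by invertible matrices, is regularly varying. Must the vectors themselves be regularly varying? For scalar weights the answer is governed by the zeros of a Mellin transform, and the extension to nondiagonal matrices was left open. We show that no effective criterion exists. For every rational index the question is $\Pi^0_2$-complete, already for a fixed number of upper triangular $2\times2$ matrices with nonnegative integer entries. When signs are allowed and the number of terms is not fixed, it is undecidable for every real index. The proof passes through a cancellation property for measures and a functional equation whose solvability encodes infinitely many inequalities. The results extend to products with random matrices, to stochastic integrals and to the identification of stable Lévy processes.

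**1. Introduction.** Regular variation is the standard description of heavy tails, for random vectors as well as for random variables; see [3, 15]. Throughout, $\alpha>0$, $|\cdot|$ is the Euclidean norm and $\mathbb R^d_0=\mathbb R^d\setminus\{0\}$. Let $\nu$ be a measure that is finite outside every neighborhood of the origin. It is *regularly varying with index* $\alpha$ if there are a positive function $V$, regularly varying at infinity with exponent $-\alpha$, and a nonzero measure $\mu$ on $\mathbb R_0^d$ such that

$$
(1.1)\qquad \lim_{s\to\infty}\frac1{V(s)}\int f(x/s)\,\nu(dx)=\int f\,d\mu<\infty
$$

for all bounded continuous $f\ge 0$ vanishing near the origin. A random vector is regularly varying if its law is. The limit is *homogeneous*, by which we always mean that $\mu(|x|>1)<\infty$ and $\mu(r\,\cdot)=r^{-\alpha}\mu$ for all $r>0$.

A linear filter passes regular variation from its input to its output. The inverse problem asks whether it also passes it back. We study filters built from finitely many invertible $d\times d$ matrices $A_1,\dots,A_q$, in three settings.

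EXAMPLE 1.1 (Weighted sums). Let $Z_1,\dots,Z_q$ be independent copies of a random vector $Z$, and let

$$
(1.2)\qquad X=A_1Z_1+\cdots+A_qZ_q .
$$

If $Z$ is regularly varying, so is $X$; see [10]. We call $(A_1,\dots,A_q)$ *$\alpha$-regular variation determining*, or simply *determining*, if regular variation of $X$ with index $\alpha$ always implies that of $Z$.

EXAMPLE 1.2 (Products). Let $X=AZ$, where $A$ is independent of $Z$ and equals $A_j$ with probability $p_j$. Regular variation of $Z$ is inherited by $X$; see [1]. Is the converse true?

EXAMPLE 1.3 (Stochastic integrals). Let $X=\int f(s)\,M(ds)$, where $M$ is a Lévy process in $\mathbb R^d$, and the step function $f$ equals $A_j$ on an interval of length $p_j$ and vanishes off these intervals. Does regular variation of $X$ force that of the Lévy measure of $M$? If $X$ is stable, must $M$ be stable?

In dimension one these questions were studied by Jacobsen, Mikosch, Rosiński and Samorodnitsky [11]. They proved that positive weights $\psi_1,\dots,\psi_q$ are determining if and only if

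$$
(1.3)\qquad \sum_{j=1}^q\psi_j^{\alpha+i\theta}\neq0\qquad\text{for all }\theta\in\mathbb R,
$$

and they pointed to the multivariate counterpart. Damek, Mikosch, Rosiński and Samorodnitsky [7] took up that problem. They obtained conditions of the type (1.3) for scalar weights acting on vectors and for diagonal matrices. For nondiagonal matrices they gave examples and left the general question open.

We show that no effective analogue of (1.3) exists once triangular matrices are admitted. Our main result, Theorem 5.1, contains the following statement.

*For every rational $\alpha>0$ there is an integer $q$ such that no algorithm decides whether $q$ given invertible upper triangular $2\times2$ matrices with nonnegative integer entries are $\alpha$-regular variation determining.*

We also find the exact difficulty of the problem. A set of integers is $\Pi^0_2$ if it has the form $\{n:\forall i\,\exists j\,R(n,i,j)\}$ with $R$ decidable. It is *$\Pi_2^0$-complete* if, in addition, every $\Pi^0_2$ set reduces to it by a computable map. The determining tuples form such a set. Hence neither a positive nor a negative answer can always be certified by a finite computation, and the problem is strictly harder than the halting problem. By contrast, (1.3) is decidable for rational data if Schanuel's conjecture holds.

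The mechanism is as follows. A triangular matrix acts on the slope of a vector by an affine map. A filter of such matrices therefore leads to a two-scale functional equation in the slope. This equation always has a distributional solution, and the filter hides irregular tails precisely when that solution is a measure. We construct equations for which this happens if and only if infinitely many prescribed inequalities hold. The frequency $\theta$ of (1.3) then supplies one more quantifier.

Several tools come from elsewhere. The transition matrices of a two-scale equation are those of [8, 14]. Making a signed linear automaton positive by adding a dominant term is an idea of Turakainen [19], and the encoding of Diophantine equations by such automata is classical [16]. Related undecidability results concern boundedness of matrix products [4], the total variation distance between hidden Markov models [12] and isolation of cut-points [5]. The only facts about computability that our proofs assume are the two recalled in Section 5 and the decision procedures of linear programming and real algebraic geometry.

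Section 2 reduces the inverse problem to a cancellation property. Section 3 constructs the functional equations, and Section 4 turns them into planar filters. Weighted sums are treated in Section 5. Products, stochastic integrals and stable laws are treated in Section 6.

**2. The cancellation property of matrix filters.** For an invertible matrix $A$ write $[A]\nu=\nu\circ A^{-1}$. A *filter* is an operator

$$
(2.1)\qquad T=\sum_{j=1}^q p_j[A_j],\qquad p_j>0 .
$$

The normalized dilations $E_r=r^{-\alpha}[rI]$, $r>0$, commute with every filter and fix every homogeneous measure. Note that $E_{1/s}\nu=s^\alpha\nu(s\,\cdot)$.

Following [11], we say that $T$ has the *cancellation property* if $T\nu=T\lambda$ implies $\nu=\lambda$ whenever $\nu$ is a measure on $\mathbb R_0^d$ and $\lambda$ is homogeneous. Call a signed measure $\sigma$ on $\mathbb R_0^d$ *dominated* if $|\sigma|\le\lambda$ for some homogeneous $\lambda$. For $\nu\ge0$ we have

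$$
(2.2)\qquad \nu\le p_1^{-1}[A_1^{-1}]\,T\nu .
$$

Thus $\nu$ is dominated whenever $T\nu$ is homogeneous. It follows that $T$ has the cancellation property if and only if $T\sigma=0$ has no nonzero dominated solution. For the "only if" part, take $\nu=\lambda+\sigma$.

The first part of the next theorem is the compactness argument of [7, 11].

THEOREM 2.1. (i) *If $T$ has the cancellation property and $T\nu$ is regularly varying with index $\alpha$, then so is $\nu$.*

(ii) *Suppose that $T\sigma=0$, where $\sigma\ne0$ and $|\sigma|\le\lambda$ with $\lambda$ homogeneous. Then there is a probability measure $\nu$, carried by $\operatorname{supp}\lambda\cup\{0\}$, such that $T\nu$ is regularly varying with index $\alpha$ and $\nu$ is not regularly varying.*

PROOF. (i) Let $V$ and $\mu$ correspond to $T\nu$ in (1.1). By (2.2), $\nu(|x|>s)=O(V(s))$. Hence the measures $\nu(s\,\cdot)/V(s)$ are vaguely relatively compact as $s\to\infty$, and no mass escapes to infinity. Every limit point $\nu_*$ satisfies $T\nu_*=\mu$, so it is nonzero and dominated. The difference of two limit points is a dominated solution of $T\sigma=0$. Therefore the limit point is unique.

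(ii) Let $\chi(t)=\max(1-|t|,0)$ and $s_n=e^{n^3}$, and put

$$
\nu'=\lambda+\sum_{n\ge1}\chi\Big(\frac{\log|x|-n^3}{n}\Big)\,E_{s_n}\sigma .
$$

The cutoff functions have disjoint supports, so $0\le\nu'\le2\lambda$. Fix a compact subset of $\mathbb R_0^d$. For large $s$, at most one term of the series contributes to $E_{1/s}\nu'$ on this set, and its cutoff is constant there up to $o(1)$. Thus, in total variation on the compact set,

$$
E_{1/s}\nu'=\lambda+a_sE_{r_s}\sigma+o(1)
$$

for some $a_s\in[0,1]$ and $r_s>0$. Since $TE_r\sigma=0$, we obtain $E_{1/s}T\nu'\to T\lambda$. So $T\nu'$ is regularly varying with index $\alpha$.

On the other hand, $E_{1/s}\nu'$ tends to $\lambda+\sigma$ along $s=s_n$, and to $\lambda$ along $s=s_ne^{n^2}$. If $\nu'$ were regularly varying, we would have $\lambda+\sigma=c\lambda$ for a constant $c$. Applying $T$ gives $c=1$ and $\sigma=0$, a contradiction. To obtain $\nu$, restrict $\nu'$ to the complement of a large ball and place the missing mass at the origin. □

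PROPOSITION 2.2. *For rational $\alpha$, the filters with rational $p_j$ and $A_j$ that have the cancellation property form a $\Pi^0_2$ set.*

PROOF. Let $\mathcal D$ be the countable set of continuous piecewise affine functions with rational data and compact support in $\mathbb R^d_0$. Radon measures on $\mathbb R_0^d$ correspond bijectively to positive $\mathbb Q$-linear functionals on $\mathcal D$. For each $f\in\mathcal D$ we can compute an integer $B_f$ that bounds $\int|f|\,d\lambda$ for all homogeneous $\lambda$ with $\lambda(|x|>1)\le1$. Let $m$ be the denominator of $\alpha$.

Given $f_0\in\mathcal D$, consider the following system in the unknowns $\lambda(f),\sigma(f)\in[-B_f,B_f]$, $f\in\mathcal D$:

- $\lambda$ and $\sigma$ are $\mathbb Q$-linear, and $\lambda(f)\pm\sigma(f)\ge0$ for $f\ge0$;
- $\lambda(f(r\,\cdot))=r^\alpha\lambda(f)$ whenever $r$ is the $m$th power of a positive rational;
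- $\sum_jp_j\,\sigma(f\circ A_j)=0$ for all $f$;
- $\sigma(f_0)\ge1$.

The cancellation property fails if and only if this system is solvable for some $f_0$. The system is a computable list of linear constraints with rational coefficients. By compactness, it is unsolvable if and only if some finite initial part of the list is, and the latter is decidable by linear programming. Thus cancellation holds if and only if for every $f_0$ some finite part is unsolvable. □

**3. A functional equation for signed measures.** Let $b\ge2$ be an integer and $S_k(u)=(u+k)/b$. Consider the two-scale equation

$$
(3.1)\qquad \varphi=\sum_{k=0}^Kc_k\,\varphi\circ S_k^{-1},\qquad\text{where }\sum_{k=0}^Kc_k=1,
$$

for a finite measure $\varphi$ on $\mathbb R$. If all $c_k$ are nonnegative, it is solved by the law of a random series. We need coefficients of both signs.

Let $B_1,\dots,B_m$ be rational square matrices of the same size, and let $\gamma$ be a rational column vector. For a word $\omega=a_1\cdots a_l$ in the letters $1,\dots,m$, possibly empty, put $B_\omega=B_{a_1}\cdots B_{a_l}$.

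THEOREM 3.1. *From $B_1,\dots,B_m,\gamma$ one can compute integers $b,K$ and affine functions $c_0(\beta),\dots,c_K(\beta)$ of a real row vector $\beta$, with rational coefficients and with sum identically $1$, such that the following holds whenever $\|\beta\|_1\le1$.*

(i) *If $\beta B_\omega\gamma\ge0$ for all words $\omega$, then* (3.1) *is solved by a probability measure with compact support in $[0,\infty)$.*

(ii) *If $\beta B_\omega\gamma<0$ for some word $\omega$, then* (3.1) *has no nonzero solution among finite complex measures.*

PROOF. Let $\|\cdot\|$ denote the maximum norm and the induced operator norm. Multiplying by positive rationals, we may assume that $\|B_a\|\le1$ and $\|\gamma\|\le1$. Let $L-2$ be the size of the $B_a$.

*Step 1: two cones.* Write vectors of $\mathbb R^L$ in the form

$$
\langle s,t,y\rangle=(2s,\ 2s+t,\ 2s+y_1,\dots,2s+y_{L-2})^{\top},
$$

and put $\|\langle s,t,y\rangle\|_*=\max(|s|,|t|,\|y\|)$. The vector of ones is $\mathbf 1=\langle\frac12,0,0\rangle$. Define

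$$
C=\{\langle s,t,y\rangle:0\le t\le s,\ \|y\|\le s\},\qquad C_0=\{\langle s,t,y\rangle:\|y\|\le t\le s\}\subset C .
$$

All entries of $\langle s,t,y\rangle\in C$ lie in $[s,3s]$. Put

$$
v_0=\langle1,0,\gamma\rangle,\qquad v_1=\langle2,1,0\rangle,\qquad \ell\langle s,t,y\rangle=t+\beta y .
$$

The linear functional $\ell$ is nonnegative on $C_0$. Define $L\times L$ matrices by

$$
P_0v=\ell(v)\,v_0,\qquad P_a\langle s,t,y\rangle=\langle s,t,B_ay\rangle,\quad 1\le a\le m .
$$

For $a\ge1$, $P_a$ preserves $C$ and $C_0$, and $P_a\mathbf 1=\mathbf 1$. Also $P_0\mathbf 1=0$.

*Step 2: the coefficients.* Let $\kappa$ be an integer bounding the $\|\cdot\|_*$-norms of all columns of $P_0,\dots,P_m$, uniformly in $\|\beta\|_1\le1$. Put

$$
b=(m+2)(L+1),\qquad N=12Lb\kappa .
$$

Form a list $z_0,\dots,z_{b-L-1}$ of column vectors as follows. Write the columns of $P_0$ in reverse order, then those of $P_1$ in reverse order, and so on up to $P_m$. Insert the *separator* $Nv_1$ between consecutive blocks and at both ends. This gives $(m+1)L+m+2=b-L$ vectors. Put $z_r=0$ for all other integers $r$.

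The sum of all entries in the list is

$$
\Gamma=mL+(m+2)N\,\mathbf 1^\top v_1>0,
$$

which does not depend on $\beta$. Index the entries of vectors by $0,\dots,L-1$, and define

$$
c_{bi+r}=z_r(i)/\Gamma,\qquad 0\le i<L,\quad 0\le r<b-L,
$$

with $c_k=0$ for all other $k$. These numbers are affine in $\beta$ and sum to $1$. We may take $K=L(b-1)-1$.

For each *digit* $e\in\{0,\dots,b-1\}$ let $M_e=(c_{bi+e-j})_{0\le i,j<L}$. The columns of $\Gamma M_e$ are $z_e,z_{e-1},\dots,z_{e-L+1}$. Consequently there are digits $e_0,\dots,e_m$ with $\Gamma M_{e_a}=P_a$. For every other digit, either $M_e=0$ or some column of $\Gamma M_e$ is a separator.

Let $Q$ be a sum of distinct terms of the list $\Gamma M_0,\dots,\Gamma M_{b-1}$, at least one of which contains a separator. For $v=\langle s,t,y\rangle\in C$ we have

$$
Qv=\zeta v_1+\epsilon,\qquad \zeta\ge Ns,\qquad \|\epsilon\|_*\le3Lb\kappa s\le\zeta/4 .
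$$

Thus $Qv=\langle s',t',y'\rangle$ with $|s'-2\zeta|$, $|t'-\zeta|$ and $\|y'\|$ all at most $\zeta/4$. Therefore

$$
(3.2)\qquad Qv\in C_0,\qquad \mathbf 1^\top Qv\le 14L\,\ell(Qv),\qquad v\in C .
$$

In particular, every $M_e$ with $e\ne e_0$ maps $C$ into itself.

The role of these matrices is the following. To a finite measure $\varphi$ carried by $[0,L)$ associate the vector measure $\Phi(J)=(\varphi(j+J))_{0\le j<L}$, $J\subset[0,1)$. Then $\varphi'=\sum_kc_k\,\varphi\circ S_k^{-1}$ is also carried by $[0,L)$. Since $S_k^{-1}(i+S_eJ)=bi+e-k+J$, its vector measure satisfies

$$
(3.3)\qquad \Phi'(S_eJ)=M_e\Phi(J).
$$

The intervals $S_e[0,1)$ partition $[0,1)$.

*Step 3: proof of* (i). The set

$$
C_1=C_0\cup\{\langle s,0,sB_\omega\gamma\rangle:s\ge0,\ \omega\text{ a word}\}
$$

is contained in $C$, and $\ell\ge0$ on it by assumption. Hence each $P_a$, $0\le a\le m$, maps $C_1$ into itself. By (3.2), so does every $M_e$.

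Start from $\varphi_0=\sum_jv_0(j)\delta_j/\mathbf 1^\top v_0$ and iterate $\varphi_{l+1}=\varphi_l'$. By (3.3), all atoms of the associated vector measures belong to $C_1$. Thus each $\varphi_l$ is a probability measure on $[0,L)$. With $c(\xi)=\sum_kc_ke^{ik\xi}$, the characteristic functions converge to $\prod_{j\ge1}c(\xi/b^j)$. The weak limit of $\varphi_l$ solves (3.1).

*Step 4: proof of* (ii). Let $\varphi\ne0$ be a finite complex solution. We show that $\beta B_\omega\gamma\ge0$ for every word. Iterating (3.1) gives

$$
\hat\varphi(\xi)=\hat\varphi(0)\prod_{j\ge1}c(\xi/b^j),
$$

so we may assume $\hat\varphi(0)=1$. The partial products are bounded by a fixed polynomial in $|\xi|$, hence converge as tempered distributions. They are Fourier transforms of measures on $[0,K/(b-1)]$. So $\varphi$ is carried by $[0,L)$, and (3.3) holds with $\Phi'=\Phi$.

Let $M=\sum_eM_e$ and $M'=M-M_{e_0}$. Each column of $M$ sums to $\sum_kc_k=1$. Hence

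$$
(3.4)\qquad \mathbf 1^\top M'v=\mathbf 1^\top v-\Gamma^{-1}(\mathbf 1^\top v_0)\,\ell(v).
$$

Apply (3.2) to $Q=\Gamma M'$. Together with (3.4), it shows that $\mathbf 1^\top(M')^lv$ decreases geometrically for $v\in C$ and $l\ge1$. As $C$ consists of nonnegative vectors and spans $\mathbb R^L$, we have $(M')^l\to0$.

Let $\Omega$ be the set of finite strings of digits different from $e_0$, including the empty string. For $\pi\in\Omega$ let $M_\pi$ and $S_\pi$ be the corresponding products and compositions, and put

$$
f(\pi)=\Gamma^{-1}\ell(M_\pi v_0).
$$

Since $M_\pi v_0\in C$ and $|\ell(v)|\le2\,\mathbf 1^\top v$ on $C$, the series $\sum f(\pi)$ converges absolutely. By (3.4), the sum over strings of length $l$ equals

$$
\frac{\mathbf 1^\top(M')^lv_0-\mathbf 1^\top(M')^{l+1}v_0}{\mathbf 1^\top v_0}.
$$

Therefore $\sum_{\pi\in\Omega}f(\pi)=1$.

The complex measure $\psi=\ell(\Phi)$ on $[0,1)$ is not zero. Otherwise $v=\Phi[0,1)$ would satisfy $v=Mv=M'v$, hence $v=0$, whereas $\mathbf 1^\top v=1$. By (3.3),

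$$
\psi(S_\pi S_{e_0}J)=f(\pi)\,\psi(J),\qquad J\subset[0,1).
$$

The intervals $S_\pi S_{e_0}[0,1)$, $\pi\in\Omega$, are disjoint. Comparing total variations gives $\sum|f(\pi)|\le1$. Since $\sum f(\pi)=1$, all $f(\pi)$ are nonnegative. For $\pi=e_{a_1}\cdots e_{a_l}$ with all $a_i\ge1$, we have $f(\pi)=\Gamma^{-l-1}\beta B_{a_1}\cdots B_{a_l}\gamma$. This proves the claim. □

**4. Cancellation in the plane.** We keep the data of Theorem 3.1. Write points of the plane as column vectors with coordinates $(y,w)$, and put

$$
U_k=\begin{pmatrix}1/b&k/b\\0&1\end{pmatrix},\qquad 0\le k\le K .
$$

The matrix $U_k$ preserves $w$ and acts on the slope $u=y/w$ as $S_k$. A filter cannot have negative coefficients. We imitate them by means of an operator $E$ that must act as $-1$ on every solution. There are two choices.

*Construction* A. Let $\alpha$ be rational with denominator $m_0$, and put

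$$
r_1=2^{m_0},\qquad r_2=3^{m_0},\qquad \tau=r_1^{-2\alpha}.
$$

The numbers $r_1^\alpha$, $r_2^\alpha$ and $\tau$ are rational. Fix an integer $n\ge0$ and rational row vectors $\beta^0,\dots,\beta^3$ with $\sum_i\|\beta^i\|_1\le1$. For $x,t\in[0,1]$ write

$$
\beta(x,t)=\beta^0+x\beta^1+t\beta^2+t^2\beta^3,\qquad c_k(\beta(x,t))=c_k^0+xc_k^1+tc_k^2+t^2c_k^3 .
$$

Put $E=E_{r_1}$ and

$$
Y_0=1,\qquad Y_1=\tfrac14(2+E_{r_2}+E_{r_2}^{-1}),\qquad Y_2=[r_1^{-2n}I]=\tau^nE^{-2n},\qquad Y_3=Y_2^2 .
$$

*Construction* B. Let $\alpha>0$ be arbitrary, and fix a rational $\beta$ with $\|\beta\|_1\le1$. Put $E=[-I]$, $Y_0=\cdots=Y_3=1$, $c_k^0=c_k(\beta)$ and $c_k^1=c_k^2=c_k^3=0$.

In both cases $\sum_kc_k^0=1$, and $\sum_kc_k^i=0$ for $i\ge1$. Choose an integer $\eta>\max|c_k^i|$, put $\Lambda=4\eta(K+1)+1$, and define

$$
F=\tfrac12(E+E^{-1}),\qquad G=1+F,
$$

$$
\mathcal K=\sum_{k,i}c_k^i\,Y_i[U_k],\qquad \mathcal H=\eta\sum_{k,i}Y_i[U_k],
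$$

$$
(4.1)\qquad T=1-\mathcal K+G(\Lambda+\mathcal H)=1+(\mathcal H-\mathcal K)+\Lambda G+F\mathcal H .
$$

The last expression shows that $T$ is a filter with rational coefficients.

In Construction A, its matrices are positive rational multiples of $I$ and of the $U_k$, and its coefficients do not depend on $n$. In Construction B, its matrices are $\pm I$ and $\pm U_k$, and $T$ does not depend on $\alpha$.

Let

$$
\mathcal X=\Big\{\tfrac12\Big(1+\cos\frac{(2l+1)\pi\log3}{\log2}\Big):l\in\mathbb Z\Big\}.
$$

Since $\log3/\log2$ is irrational, $\mathcal X\subset(0,1]$ and $\inf\mathcal X=0$.

THEOREM 4.1. (i) *In Construction* A, *$T$ lacks the cancellation property if and only if there is $x\in\mathcal X$ such that $\beta(x,\tau^n)B_\omega\gamma\ge0$ for all words $\omega$.*

(ii) *In Construction* B, *$T$ lacks the cancellation property if and only if $\beta B_\omega\gamma\ge0$ for all words $\omega$.*

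*Whenever cancellation fails, $T\sigma=0$ has a solution with $|\sigma|\le\lambda$, where $\lambda$ is homogeneous and $\lambda+\sigma$ is not. In Construction* A *one can take $\lambda$ supported in $[0,\infty)^2$.*

PROOF. Let $\sigma$ be dominated by $\lambda$ and satisfy $T\sigma=0$. All the matrices preserve the axis $\{w=0\}$ and its complement. So the restrictions of $\sigma$ to these two sets are solutions as well.

*Step 1: $\sigma$ vanishes on the axis, and $G\sigma=0$.* Let $\mathcal M$ be the Banach space of complex Radon measures $\rho$ on $\mathbb R\setminus\{0\}$ with finite norm

$$
\|\rho\|=\sup_{s>0}s^\alpha|\rho|(|w|>s).
$$

The operators $E_r$ and $[-I]$ act on $\mathcal M$ as commuting invertible isometries. Let $\mathcal A$ be the commutative Banach algebra they generate. It contains $F$ and the $Y_i$, all of norm at most $1$. Define elements of $\mathcal A$ by

$$
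\hat{\mathcal K}(\xi)=\sum_{k,j}c_k^je^{ik\xi/b}Y_j,\qquad \hat{\mathcal H}(\xi)=\eta\sum_{k,j}e^{ik\xi/b}Y_j,
$$

$$
R(\xi)=(1+\Lambda G)^{-1}\big(\hat{\mathcal K}(\xi)-G\hat{\mathcal H}(\xi)\big).
$$

The inverse exists because $1+\Lambda G=1+\Lambda+\Lambda F$. We have $\hat{\mathcal K}(0)=1$ and $\|\hat{\mathcal H}(0)\|<\Lambda$.

A character of $\mathcal A$ sends $E$ to the unit circle. It therefore sends $G$ to some $g\in[0,2]$, and $R(0)$ to $(1-gz)/(1+\Lambda g)$ with $|z|<\Lambda$. Consequently,

$$
(4.2)\qquad\text{the spectral radius of }R(0)\text{ is at most }1 .
$$

On the axis, each $[U_k]$ acts as $b^{-\alpha}E_{1/b}$. So the restriction of $\sigma$ to the axis, viewed as an element $\rho$ of $\mathcal M$, satisfies $\rho=b^{-\alpha}R(0)E_{1/b}\rho$. Iteration and (4.2) give $\rho=0$.

Off the axis, define $h(\xi)\in\mathcal M$ by

$$
h(\xi)(J)=\int_{\{w\in J\}}e^{i\xi y/w}\,\sigma(dy,dw).
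$$

Let $\delta=\min(\alpha,1)/2$. Then

$$
\int_{\{|w|>s\}}|e^{i\xi y/w}-1|\,d|\sigma|\le2|\xi|^\delta s^{-\delta}\int_{\{|x|>s\}}|x|^\delta\,\lambda(dx)=c\,|\xi|^\delta s^{-\alpha}.
$$

Thus $\|h(\xi)-h(0)\|\le c|\xi|^\delta$. Replacing $\sigma$ by $[U_k]\sigma$ replaces $h(\xi)$ by $e^{ik\xi/b}h(\xi/b)$, while scalar matrices leave the slope unchanged. The equation $T\sigma=0$ therefore becomes

$$
(4.3)\qquad h(\xi)=R(\xi)\,h(\xi/b).
$$

At $\xi=0$ this says that $(\Lambda+\hat{\mathcal H}(0))Gh(0)=0$. Hence $Gh(0)=0$, and $\|Gh(\xi)\|\le2c|\xi|^\delta$.

By (4.2) and the continuity of $R$, there are an integer $l$ and $\vartheta<1$ such that

$$
\|R(\xi)R(\xi/b)\cdots R(\xi/b^{l-1})\|\le\vartheta\,b^{\delta l}
$$

for all sufficiently small $|\xi|$. The function $Gh$ also satisfies (4.3). For such $\xi$ and all $j$, it follows that

$$
\|Gh(\xi)\|\le(\vartheta b^{\delta l})^j\,\|Gh(\xi/b^{lj})\|\le2c\,\vartheta^j|\xi|^\delta .
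$$

So $Gh$ vanishes near $0$, and by (4.3) it vanishes everywhere. Uniqueness of Fourier transforms gives $G\sigma=0$. Returning to (4.1), we conclude that

$$
(4.4)\qquad \sigma=\mathcal K\sigma .
$$

*Step 2: necessity in* (i). The equation $G\sigma=0$ means $(E+1)^2\sigma=0$. Hence $(-E)^j\sigma=\sigma-j(E+1)\sigma$ for all $j\ge1$. The left-hand side is dominated by $\lambda$, so $E\sigma=-\sigma$. In particular, $Y_2\sigma=\tau^n\sigma$ and $Y_3\sigma=\tau^{2n}\sigma$.

Let $\Theta=\{(2l+1)\pi/\log r_1:l\in\mathbb Z\}$. For $\theta\in\Theta$, the measure $|w|^{\alpha+i\theta}\sigma$ is invariant under $[r_1I]$. Define finite complex measures on $\mathbb R$ by

$$
\varphi_\theta^\pm(J)=\int_{\{y/w\in J,\ 1\le\pm w<r_1\}}|w|^{\alpha+i\theta}\,\sigma(dy,dw).
$$

By the invariance, the interval $[1,r_1)$ may be replaced here by any interval $[a,ar_1)$, $a>0$. It follows that replacing $\sigma$ by $E_r\sigma$ multiplies $\varphi_\theta^\pm$ by $r^{i\theta}$. Replacing $\sigma$ by $[U_k]\sigma$ turns it into $\varphi^\pm_\theta\circ S_k^{-1}$. Thus (4.4) shows that $\varphi_\theta^\pm$ solves (3.1) with coefficients $c_k(\beta(x_\theta,\tau^n))$, where

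$$
x_\theta=\tfrac12\big(1+\cos(\theta\log r_2)\big).
$$

As $\theta$ runs through $\Theta$, $x_\theta$ runs through $\mathcal X$.

For fixed $\theta_0\in\Theta$, the functions $|w|^{i(\theta-\theta_0)}$, $\theta\in\Theta$, are all the characters of the circle on which $\log|w|$ is taken modulo $\log r_1$. If all $\varphi_\theta^\pm$ vanish, then $\sigma$ vanishes on $\{1\le|w|<r_1\}$, and hence everywhere. So if $\sigma\ne0$, some $\varphi_\theta^\pm$ is nonzero. Theorem 3.1(ii) then gives $\beta(x_\theta,\tau^n)B_\omega\gamma\ge0$ for all $\omega$.

*Step 3: sufficiency in* (i). Suppose that the inequalities hold with $x=x_\theta$, and let $\varphi$ be the probability measure from Theorem 3.1(i). Let $\lambda$ be the image of $\varphi(du)\,w^{-\alpha-1}dw$, $w>0$, under $(u,w)\mapsto(uw,w)$. Since $\varphi$ has compact support in $[0,\infty)$, $\lambda$ is homogeneous and supported in $[0,\infty)^2$. Put

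$$
\sigma=\cos(\theta\log w)\,\lambda .
$$

Then $E\sigma=-\sigma$, $Y_1\sigma=x_\theta\sigma$ and $Y_2\sigma=\tau^n\sigma$. Hence $G\sigma=0$ and, by (3.1), $\mathcal K\sigma=\sigma$. Since $G$ commutes with $\mathcal H$, we get $T\sigma=0$. As $\theta\ne0$, the measure $\lambda+\sigma$ is not homogeneous.

*Step 4: proof of* (ii). Here $\mathcal K=\sum_kc_k(\beta)[U_k]$. By (4.4), for every Borel set $J'$ bounded away from $0$, the finite measure $J\mapsto\sigma(y/w\in J,\ w\in J')$ solves (3.1). If $\sigma\neq0$, one of these measures is nonzero, and Theorem 3.1(ii) gives the inequalities.

Conversely, suppose that they hold. Let $\lambda$ be the image of $\varphi(du)\,|w|^{-\alpha-1}dw$, $w\ne0$, under the same map as in Step 3, and put $\sigma=\operatorname{sgn}(w)\cos(\log|w|)\,\lambda$. Then $G\sigma=0$ and $\mathcal K\sigma=\sigma$, so $T\sigma=0$. Again $\lambda+\sigma$ is not homogeneous. □

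**5. The inverse problem for weighted sums.** Let $W_0,W_1,\dots$ be the standard enumeration of the recursively enumerable subsets of $\mathbb N=\{0,1,\dots\}$. We use two classical facts.

First, $\{n:W_n\text{ is infinite}\}$ is $\Pi^0_2$-complete and $\{n:0\in W_n\}$ is undecidable; see [18].

Second, by the theorem of Davis, Putnam, Robinson and Matiyasevich [13], there are an integer $k_0$ and a polynomial $D$ with integer coefficients such that

$$
(5.1)\qquad a\in W_n\iff D(n,a,y)=0\ \text{ for some }y\in\mathbb N^{k_0}.
$$

We can now state the main result of the paper.

THEOREM 5.1. (i) *Let $\alpha>0$ be rational. There are an integer $q$ and a computable sequence of $q$-tuples of invertible upper triangular $2\times2$ matrices with nonnegative integer entries, such that the $n$th tuple is $\alpha$-regular variation determining if and only if $W_n$ is infinite. If $W_n$ is finite, there is a counterexample $Z$ with values in $[0,\infty)^2$.*

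*Consequently, among $q$-tuples of such matrices, the determining ones form a $\Pi^0_2$-complete set.*

(ii) *There are a fixed finite set of invertible upper triangular $2\times2$ integer matrices and a computable sequence of finite tuples drawn from this set, with the following property. For every real $\alpha>0$, the $n$th tuple is $\alpha$-regular variation determining if and only if $0\in W_n$.*

We first record a standard fact that connects sums with filters.

LEMMA 5.2. *Let $\nu$ be the law of $Z$ and $T=\sum_j[A_j]$. The sum* (1.2) *is regularly varying with index $\alpha$ if and only if $T\nu$ is. Hence $(A_1,\dots,A_q)$ is determining if and only if $T$ has the cancellation property.*

PROOF. Suppose that $X$ or $T\nu$ satisfies (1.1). Then $P(|Z|>s)=O(V(s))$. For $T\nu$ this follows from (2.2). For $X$ it follows from

$$
P(|X|>s)\ge P(|A_1Z_1|>s+c)\,P(|X-A_1Z_1|\le c)
$$

with $c$ large.

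Let $f$ be a bounded Lipschitz function vanishing on the unit ball, let $0<\varepsilon<1/(2q)$, and put $\Delta=f(X/s)-\sum_jf(A_jZ_j/s)$. If none of the $|A_jZ_j|$ exceeds $\varepsilon s$, then $\Delta=0$. The probability that two of them do is $O(V(s)^2)$. If exactly one does, then $|\Delta|\le q\varepsilon\operatorname{Lip}(f)$, and $\Delta=0$ unless that term exceeds $s/2$ in norm.

Letting $s\to\infty$ and then $\varepsilon\to0$ shows that $E|\Delta|=o(V(s))$. Such functions and their dilates determine the convergence in (1.1). This proves the first claim, and the second follows from Theorem 2.1. □

PROOF OF THEOREM 5.1. (i) Take an alphabet of $k_0+2$ letters. For a word $\omega$, let $(j,a,y)\in\mathbb N^{k_0+2}$ record how often each letter occurs. With $\tau$ as in Construction A, put

$$
g_t(\omega)=D(j,a,y)^2+2^{-a}+(\tau^{-j}t-1)^2 .
$$

Let $v(\omega)$ be the column vector listing all monomials in $(j,a,y)$ of degree at most $2\deg D$, together with $2^{-a}$, $\tau^{-j}$ and $\tau^{-2j}$. Adding a letter to $\omega$ changes $v(\omega)$ by a rational linear map that depends only on the letter. Thus $v(\omega)=B_\omega\gamma$, where $\gamma$ is the value of $v$ at the empty word. Moreover, there are rational row vectors $\beta^0,\dots,\beta^3$ with $\sum_i\|\beta^i\|_1\le1$ and a constant $c>0$ such that

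$$
\beta(x,t)B_\omega\gamma=c\,\big(g_t(\omega)-x\big)\qquad\text{for all }x,t,\omega .
$$

None of these data depends on $n$.

Let $T_n$ be the filter of Construction A. Since $\mathcal X\subset(0,1]$ and $\inf\mathcal X=0$, Theorem 4.1 shows that $T_n$ has the cancellation property if and only if

$$
\inf_\omega g_{\tau^n}(\omega)=0 .
$$

At $t=\tau^n$, the last term of $g_t$ vanishes if $j=n$ and is at least $(1-\tau)^2$ otherwise. The first term is a nonnegative integer. So the infimum is $0$ if and only if $D(n,a,y)=0$ has solutions with arbitrarily large $a$. By (5.1), this means that $W_n$ is infinite.

Expand (4.1) without merging terms. Multiply the coefficients by their common denominator, and list each matrix as many times as its coefficient indicates. The length $q$ of this list does not depend on $n$. Finally, multiply all the matrices by one positive integer to make their entries integral. These operations do not affect the cancellation property.

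Lemma 5.2 gives the asserted equivalence. The nonnegative counterexample comes from Theorem 2.1(ii) and the last statement of Theorem 4.1. The equivalence proves $\Pi^0_2$-hardness, and Proposition 2.2 gives membership in $\Pi^0_2$.

(ii) Use $k_0$ letters with counts $y$, and let $v(\omega)=B_\omega\gamma$ list the monomials in $y$ of degree at most $2\deg D$. For each $n$ we can compute a rational $\beta$ with $\|\beta\|_1\le1$ such that $\beta B_\omega\gamma$ is a fixed positive multiple of $D(n,0,y)^2-1$. This quantity is negative for some word if and only if $0\in W_n$.

Apply Construction B, clear denominators as before, and use Theorem 4.1(ii) and Lemma 5.2. The matrices are $\pm bI$ and $\pm bU_k$, and only their multiplicities depend on $n$. □

REMARK 5.3. Neither a $\Pi^0_2$-complete set nor its complement is recursively enumerable. So any sufficient condition for determination that can be verified by a finite computation misses some determining tuples, and the same is true of sufficient conditions for failure. Likewise, for any sound recursively axiomatized theory, there are tuples of each kind whose status the theory cannot prove. As an illustration, the twin primes form one of the sets $W_n$. One can therefore compute a list of $2\times2$ matrices that is $1$-regular variation determining if and only if there are infinitely many twin primes.

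REMARK 5.4. Theorem 5.1 holds in every dimension $d\ge2$. Take $y\in\mathbb R^{d-1}$ and $U_k(y,w)=((y+kw\mathbf e_1)/b,\,w)$, where $\mathbf e_1$ is the first unit vector. The proof of Theorem 4.1 goes through with $\xi\in\mathbb R^{d-1}$, the hyperplane $\{w=0\}$ being treated in the analogue of $\mathcal M$ on $\mathbb R_0^{d-1}$. A finite solution of the resulting version of (3.1) has a Fourier transform depending only on $\xi_1$. It is thus carried by the first axis, where Theorem 3.1 applies.

Dimension one is different, at least conditionally. Schanuel's conjecture states that if $z_1,\dots,z_k\in\mathbb C$ are linearly independent over $\mathbb Q$, then $\mathbb Q(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k})$ has transcendence degree at least $k$. It is used in a similar way in [6].

PROPOSITION 5.5. *If Schanuel's conjecture holds, then* (1.3) *is decidable for positive rational $\alpha,\psi_1,\dots,\psi_q$.*

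PROOF. Let $\pi_1,\dots,\pi_r$, $r\ge1$, be distinct primes including all those occurring in the $\psi_j$. The sum in (1.3) equals $P(z(\theta))$, where $z(\theta)=(\pi_1^{i\theta},\dots,\pi_r^{i\theta})$ and $P$ is a Laurent polynomial with positive algebraic coefficients. Let $\mathcal Z$ be the zero set of $P$ in the torus $\mathbb T^r$. It is a semialgebraic set of dimension at most $r-1$, and its dimension is computable [2]. We claim that (1.3) fails if and only if $\dim\mathcal Z=r-1$, where the empty set has dimension $-1$.

Suppose that $z(\theta)\in\mathcal Z$. Then $\theta\ne0$, and the $2r$ numbers $\log\pi_k$, $i\theta\log\pi_k$ are linearly independent over $\mathbb Q$. They generate a field of transcendence degree at most $r+1$. By the conjecture, the coordinates of $z(\theta)$ have transcendence degree at least $r-1$. Hence $\dim\mathcal Z=r-1$.

Conversely, suppose that $\mathcal Z$ contains a piece of analytic hypersurface. All orbits of translation by $z(\theta)$ are dense in $\mathbb T^r$. If this flow were everywhere tangent to the piece, $P$ would vanish on an orbit segment. By analyticity it would vanish on the whole orbit, and hence identically, which is impossible. So the flow crosses the piece transversally somewhere, and the dense curve $z(\theta)$ meets it. □

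The value of $q$ given by our proof is very large, and we do not know the smallest possible one. The tuples are also highly structured. Theorem 5.1 leaves open whether Lebesgue almost every tuple of matrices is determining.

**6. Products, stochastic integrals and identification of stable laws.** Examples 1.2 and 1.3 lead to the same filter (2.1). In the first, $T$ maps the law of $Z$ to the law of $AZ$. In the second, it maps the Lévy measure of $M$ to that of $X$.

COROLLARY 6.1. *Let $d=2$. Each of the following properties of finite rational data $(p_j,A_j)$, with $p_j>0$, $\sum_jp_j=1$ and $A_j$ invertible and upper triangular, is undecidable.*

(i) *In Example* 1.2, *regular variation of $AZ$ with index $\alpha$ always implies that of $Z$. Here $\alpha>0$ is any fixed number.*

(ii) *In Example* 1.3, *regular variation of $X$ with index $\alpha$ always implies that of the Lévy measure of $M$. Here $\alpha>0$ is any fixed number.*

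(iii) *In Example* 1.3, *$\alpha$-stability of $X$ always implies that of $M$. Here $\alpha\in(0,2)$ is any fixed number.*

*This remains true when the matrices are restricted to a suitable fixed finite set. If $\alpha$ is rational, then* (i) *and* (ii) *are $\Pi^0_2$-complete and* (iii) *is $\Pi^0_2$-hard, even for matrices with nonnegative entries.*

PROOF. Normalize the filters in the proof of Theorem 5.1 so that their coefficients sum to $1$. It is enough to compare each property with the cancellation property.

Property (i) is equivalent to cancellation for every filter, by Theorem 2.1. So is (ii), because an infinitely divisible vector is regularly varying with index $\alpha$ if and only if its Lévy measure is [9]. The counterexample of Theorem 2.1(ii) yields a compound Poisson process.

We show that (iii) is equivalent to cancellation for the filters of Section 4. Recall that an infinitely divisible law is $\alpha$-stable exactly when it has no Gaussian part and its Lévy measure is homogeneous. Let $M$ have Lévy measure $\nu$ and Gaussian covariance $\Sigma$.

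Suppose that cancellation holds and $X$ is $\alpha$-stable. Then $\sum_jp_jA_j\Sigma A_j^\top=0$, so $\Sigma=0$. As $T\nu$ is homogeneous, $\nu$ is dominated and $T(E_r\nu-\nu)=0$ for all $r$. Hence $\nu$ is homogeneous, and $M$ is $\alpha$-stable.

If cancellation fails, take $\nu=\lambda+\sigma$ from Theorem 4.1 and $\Sigma=0$. Since $\nu\le2\lambda$ and $\alpha<2$, this is a Lévy measure. It is not homogeneous, while $T\nu=T\lambda$ is. So $X$ is $\alpha$-stable and $M$ is not. □

On the line, by contrast, the identification of totally skewed stable laws follows (1.3), even without assuming infinite divisibility. This is Proposition 6.2 of [11] for $\alpha\ne1$. The case $\alpha=1$ was left open there, and we close with its proof.

PROPOSITION 6.2. *Let $\psi_1,\dots,\psi_q>0$ satisfy* (1.3) *with $\alpha=1$, and let $Z_1,\dots,Z_q$ be independent copies of $Z$. If $X=\sum_j\psi_jZ_j$ is $1$-stable and totally skewed to the right, then so is $Z$. If* (1.3) *fails, this implication fails.*

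PROOF. By Proposition 1.2.12 of [17], $\log Ee^{-sX}=cs\log s+c's$ for $s>0$, with $c>0$. Hence $g(s)=\log Ee^{-sZ}$ is finite, smooth and convex on $(0,\infty)$, and

$$
\sum_j\psi_j^2\,g''(\psi_js)=c/s .
$$

Thus the multiplicative convolution of the measure $g''(s)\,ds$ with $\rho=\sum_j\psi_j\delta_{1/\psi_j}$ equals $c\,ds/s$. Moreover, $\int y^{i\theta}\rho(dy)=\sum_j\psi_j^{1-i\theta}$ never vanishes. By Theorem 2.1 of [11] with exponent $0$, such a $\rho$ can be cancelled against $ds/s$. So $g''(s)=c_1/s$ with $c_1>0$. Since $g(0+)=0$, we obtain $g(s)=c_1s\log s+c_2s$, which identifies the law of $Z$.

If the sum in (1.3) vanishes at $\theta$, let $Z$ be infinitely divisible with no Gaussian part and Lévy density $(1+\cos(\theta\log x))x^{-2}$ on $(0,\infty)$. Then $X$ is $1$-stable and totally skewed to the right, and $Z$ is not stable. □
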